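# Traced ∞-categories and one-dimensional bordisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spivak, Schultz and Rupel proved that set-valued algebras over labelled oriented 1-cobordisms are the traced categories with a free monoid of objects. We extend this theorem to ∞-categories and replace the free monoid by an arbitrary symmetric monoidal ∞-category. To do so we define traces on symmetric monoidal ∞-categories without reference to duals, prove the Joyal–Street–Verity structure theorem for them, and show that they are monadic over symmetric monoidal ∞-categories. The main tool is that, for algebras in any symmetric monoidal ∞-category, the coherent action of cups and circles is determined by that of caps. We also show that the ordinary cobordism category gives the wrong answer already for groupoid-valued algebras, and we find the exact hypothesis under which the compact case of the theorem holds.

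## 1. Introduction

**Conventions.** We write $\mathcal S$ for the ∞-category of spaces and $\mathrm{SMC}$ for that of small symmetric monoidal ∞-categories and strong symmetric monoidal functors. Functors between objects of $\mathrm{SMC}$ are strong unless called lax. *Surjective* means essentially surjective. *Rigid* means that every object is dualizable. A *$B$-algebra in $V$* is a lax symmetric monoidal functor $B\to V$. These form an ∞-category $\mathrm{Lax}(B,V)$, and we write $\boxtimes$ for their multiplication.

For a set $O$, let $\mathrm{Bord}_1(O)$ be the ∞-category of $O$-labelled oriented 1-bordisms. Its homotopy category is $\mathrm{Cob}/O$.

### 1.1. Previous results

Spivak, Schultz and Rupel [SSR] proved two main theorems.

- **Theorem A.** $\mathrm{Lax}(\mathrm{Cob}/O,\mathrm{Set})$ is equivalent to the category of traced categories whose monoid of objects is free on $O$, compatibly as $O$ varies.
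- **Theorem B.** For a traced category $T$, $\mathrm{Lax}(\mathrm{Int}\,T,\mathrm{Set})$ is equivalent to the category of bijective-on-objects traced functors out of $T$. The analogous statement holds for compact categories.

The strongest related results that I know are the following.

- In ordinary category theory, Dancso, Halacheva and Robertson [DHR] identified linear circuit algebras with wheeled props. Raynor [Ray, Prop. 3.26] treats coloured wheeled props in any ordinary symmetric monoidal category. The objects are freely generated in both cases.
- The *compact* half of Theorem B is known for higher categories. If $C\in\mathrm{SMC}$ is rigid, then $\mathrm{Lax}(C,\mathrm{Cat}_{(\infty,n-1)})$ is equivalent to the ∞-category of surjective functors from $C$ to symmetric monoidal $(\infty,n)$-categories. This goes back to Lurie [Lur, §3.3]; see Haugseng and Nikolaus [HN, §§2.3–2.4].
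- In his proof of the one-dimensional cobordism hypothesis, Harpaz [Har] passes between rigid ∞-categories and non-degenerate space-valued algebras over cap diagrams on one free generator. Definition 1.1 adapts his idea, and I claim no novelty for that case of Section 3.

These results do not cover the *traced* half of the theorems for ∞-categories. I know of no earlier definition of a traced ∞-category. The Int construction of [JSV] is built by checking equations one at a time, so it does not transfer directly.

### 1.2. Definitions

A *cap* in $B\in\mathrm{SMC}$ is a morphism $\varepsilon:p\otimes q\to1$, with $p$ and $q$ specified. It is *nondegenerate* if it is the evaluation of a duality.

**Definition 1.1.** Let $A$ be a $B$-algebra in $V$ and let $u:1\to A(q\otimes p)$. For $z\in B$, define endomorphisms of $A(q\otimes z)$ and $A(z\otimes p)$ by
$$\ell_u(a)=A(q\otimes\varepsilon\otimes z)(u\boxtimes a),\qquad r_u(a)=A(z\otimes\varepsilon\otimes p)(a\boxtimes u).$$
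We call $u$ a *unit for $\varepsilon$* if, for each $z$, both maps are homotopic to the identity.

Given a set $\mathcal E$ of caps, $A$ is *unital* if every $\varepsilon\in\mathcal E$ has a unit. A morphism of algebras is unital if it preserves these units. This defines a subcategory $\mathrm{Lax}^u(B,V)\subset\mathrm{Lax}(B,V)$.

Units are unique up to homotopy, since $u\simeq r_{u'}(u)\simeq\ell_u(u')\simeq u'$. No homotopies are chosen, so unitality is a property that can be checked in the homotopy category of $V$.

For $S\in\mathrm{SMC}$, Section 4 constructs $\mathrm{Cap}(S)\in\mathrm{SMC}$ by freely adjoining coherent caps to $S^{op}\times S$. There is a surjective functor $j:S^{op}\times S\to\mathrm{Cap}(S)$, and
$$\mathrm{Map}\big(j(x',y'),j(x,y)\big)\simeq\int^{w\in S}\mathrm{Map}(w\otimes x,x')\times\mathrm{Map}(y',w\otimes y).\tag{1}$$
This is the ∞-categorical form of the category of optics [PS, Ril]. Its distinguished caps are $\varepsilon_x:j(x,1)\otimes j(1,x)\to1$ for $x\in S$. For an algebra $A$ over $\mathrm{Cap}(S)$ we write $A(x,y)=A(j(x,y))$. The cap $\varepsilon_w$ induces a map
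$$\mathrm{tr}^w:A(w\otimes x,w\otimes y)\to A(x,y).$$

**Definition 1.2.** A *trace* on $T\in\mathrm{SMC}$ is an algebra $A\in\mathrm{Lax}(\mathrm{Cap}(T),\mathcal S)$ for which there exists an equivalence of algebras $\theta:\mathrm{Map}_T(-,-)\simeq j^*A$ satisfying *yanking*:
$$\mathrm{tr}^x(\theta\sigma_{x,x})\simeq\theta(\mathrm{id}_x)\quad\text{for every }x\in T.$$
A *traced functor* $(T,A)\to(T',A')$ is a functor $F:T\to T'$ together with an algebra map $A\to\mathrm{Cap}(F)^*A'$ that preserves the elements $\theta(\mathrm{id}_x)$ up to homotopy. We write $\mathrm{Tr}$ for the resulting ∞-category.

Functoriality of $A$ is the coherent form of the tightening, sliding and vanishing axioms. Its lax monoidal structure is the coherent form of superposing. The equivalence $\theta$ is not part of the data. The proof of Lemma 5.1 constructs a canonical choice and shows that the class of $\theta(\mathrm{id}_x)$ is independent of choices.

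### 1.3. New results

Call $F:S\to D$ *generating* if $D$ is rigid and every object of $D$ is equivalent to some $(Fx)^\vee\otimes Fy$. Let $\mathrm{Gen}$ be the full subcategory of the arrow category $\mathrm{Ar}(\mathrm{SMC})$ on the generating functors. Let $\mathrm{Emb}\subset\mathrm{Gen}$ consist of the fully faithful ones. Let $S\to S^{rig}$ be the universal functor to a rigid ∞-category.

**Theorem 1 (structure theorem).**

(a) There is an equivalence $\mathrm{Tr}\simeq\mathrm{Emb}$ over $\mathrm{SMC}$. We denote the embedding attached to a traced ∞-category $T$ by $T\to\mathrm{Int}(T)$.

(b) Rigid ∞-categories form a full subcategory of $\mathrm{Tr}$, and $\mathrm{Int}$ is left adjoint to its inclusion.

(c) The forgetful functor $\mathrm{Tr}\to\mathrm{SMC}$ is monadic. The free traced ∞-category on $S$ is the full image of $S$ in $S^{rig}$.

(d) The ordinary categories in $\mathrm{Tr}$ form the usual $(2,1)$-category of traced symmetric monoidal categories, traced strong functors and monoidal isomorphisms.

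For $S\in\mathrm{SMC}$, let $\mathrm{Tr}_S$ be the ∞-category of traced ∞-categories $T$ equipped with a surjective functor $S\to T$.

**Theorem 2 (main theorem).**

(a) For every $S\in\mathrm{SMC}$ there are equivalences
$$\mathrm{Lax}(S^{rig},\mathcal S)\simeq\mathrm{Lax}^u(\mathrm{Cap}(S),\mathcal S)\simeq\mathrm{Tr}_S.$$
They assemble into equivalences of cartesian fibrations over $\mathrm{SMC}$.

(b) In particular, $\mathrm{Lax}(\mathrm{Bord}_1(O),\mathcal S)$ is equivalent to the ∞-category of traced ∞-categories with an $O$-indexed family of objects that generates all objects under $\otimes$.

(c) For $T\in\mathrm{Tr}$, $\mathrm{Lax}(\mathrm{Int}(T),\mathcal S)$ is equivalent to the ∞-category of surjective traced functors out of $T$. These equivalences assemble over $\mathrm{Tr}$.

(d) All of $\mathrm{Tr}$ is equivalent to the ∞-category of *complete* pairs $(M,A)$, where $M$ is a symmetric monoidal ∞-groupoid and $A\in\mathrm{Lax}(M^{rig},\mathcal S)$. Complete means that each map $\mathrm{Map}_M(x,y)\to A(x^\vee\otimes y)$ is an equivalence onto the components that are invertible under composition by contraction.

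Set-valued algebras correspond to ordinary traced categories. Thus (a)–(c) specialize to the traced Theorems A and B of [SSR], with surjective strong functors in place of bijective-on-objects strict ones.

**Theorem 3 (cups are redundant).** Let $\mathcal E$ be any set of caps in any $B\in\mathrm{SMC}$, and let $\lambda:B\to B^\sharp$ be the universal functor making them nondegenerate. For every locally small symmetric monoidal ∞-category $V$, restriction is an equivalence
$$\lambda^*:\mathrm{Lax}(B^\sharp,V)\xrightarrow{\ \simeq\ }\mathrm{Lax}^u(B,V).$$
In particular, $\mathrm{Bord}_1(O)$-algebras in $V$ are the unital algebras over the *ordinary* category of $O$-labelled cobordisms without cups or circles.

Let $\Sigma$ be the groupoid of finite sets under disjoint union. For an $E_\infty$-monoid $R$ in spaces, let $\mathbf BR\in\mathrm{SMC}$ be the ∞-category with one object whose endomorphisms are $R$.

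**Theorem 4 (sharpness).**

(a) The space of traces on $\Sigma\times\mathbf BR$ is $\mathrm{Map}(\mathbb{CP}^\infty,R)$.

(b) One cannot replace $\mathrm{Bord}_1$ by $\mathrm{Cob}$ in Theorem 2(b). Some $\mathrm{Bord}_1$-algebras in ordinary groupoids are not restricted from $\mathrm{Cob}$.

(c) Let $C\in\mathrm{SMC}$. The functor $(\varphi:C\to D)\mapsto\mathrm{Map}_D(1,\varphi-)$, from surjective functors out of $C$ to $\mathrm{Lax}(C,\mathcal S)$, is an equivalence if and only if the following holds. For every $a\in C$ there are $c\in C$, $\eta:1\to a\otimes c$ and $\varepsilon:c\otimes a\to1$ with $(a\otimes\varepsilon)(\eta\otimes a)\simeq\mathrm{id}_a$.

The condition in (c) says that the idempotent completion of the homotopy category of $C$ is compact.

## 2. Tools

We use the following standard results. Here $\mathcal P$ denotes presheaves of spaces with Day convolution, and $h$ is the Yoneda embedding.

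**(F1)** $\mathrm{SMC}$ has all colimits, its finite products are coproducts, and its sifted colimits are computed in $\mathrm{Cat}_\infty$ [HA, §3.2]. Surjective and fully faithful functors form a factorization system on it.

**(F2)** $B$-algebras in $\mathcal S$ are equivalent to commutative algebras in $\mathcal P(B^{op})$, and to symmetric monoidal left fibrations over $B$. There is a natural equivalence $\mathrm{Lax}(B,\mathcal P(V))\simeq\mathrm{Lax}(B\times V^{op},\mathcal S)$. The ∞-category $\mathcal P(E)$ is the free presentably symmetric monoidal ∞-category on $E$. See [HA, §§2.2.6, 4.8.1] and [HN, §2.2].

**(F3)** Let $f:\mathcal C\to\mathcal D$ be a morphism of presentably symmetric monoidal ∞-categories with right adjoint $f^R$, and let $H\in\mathrm{CAlg}(\mathcal C)$. Then $\mathrm{Map}_{\mathcal C/}(\mathrm{Mod}_H\mathcal C,\mathcal D)\simeq\mathrm{Map}_{\mathrm{CAlg}(\mathcal C)}(H,f^R1)$ [HA, §4.8.5, especially 4.8.5.21].

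**(F4)** If a class $W$ of morphisms of $E\in\mathrm{SMC}$ is stable under tensoring with objects, then the localization $E[W^{-1}]$ is symmetric monoidal and is also the localization in $\mathrm{SMC}$ [HA, 4.1.7.4].

**(F5)** A *pairing* is a right fibration $M\to X\times Y$. It is *perfect* if it is equivalent to the twisted arrow fibration $\mathrm{Tw}(Y)\to Y^{op}\times Y$, whose fibre at $(x,y)$ is $\mathrm{Map}(y,x)$. The objects corresponding to equivalences of $Y$ are called *universal*. Let $\mathrm{Pair}^{perf}\subset\mathrm{Pair}$ be the subcategory of perfect pairings and maps preserving universal objects. Then projection to $Y$ is an equivalence $\mathrm{Pair}^{perf}\simeq\mathrm{Cat}_\infty$ [HA, §5.2.1].

**(F6)** The one-dimensional cobordism hypothesis holds: $\Sigma^{rig}\simeq\mathrm{Bord}_1$ [Lur, Har]. We use it only for the statements about bordisms and for Theorem 4(a).

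The next lemma is a standard consequence of (F3).

**Lemma 2.1.** For $E\in\mathrm{SMC}$, the functor
$$\mathrm{SMC}_{E/}\to\mathrm{Lax}(E^{op},\mathcal S),\qquad(\psi:E\to D)\mapsto\mathrm{Map}_D(\psi-,1),$$
has a left adjoint $H\mapsto(j:E\to E_H)$ with invertible unit. The functor $j$ is surjective, and $\mathrm{Map}(je',je)\simeq(H\otimes h(e))(e')$.

*Proof.* Let $E_H\subset\mathrm{Mod}_H\mathcal P(E)$ be the full subcategory on the free modules $H\otimes h(e)$. These modules corepresent the evaluation functors, which preserve colimits and are jointly conservative. Hence $\mathcal P(E_H)\to\mathrm{Mod}_H\mathcal P(E)$ is a symmetric monoidal equivalence [HTT, 5.1.6.11]. Since $j$ is surjective, (F2) and (F3) give
$$\mathrm{Map}_{E/}(E_H,D)\simeq\mathrm{Map}_{E/}(E_H,\mathcal P(D))\simeq\mathrm{Map}_{\mathcal P(E)/}(\mathrm{Mod}_H\mathcal P(E),\mathcal P(D))\simeq\mathrm{Map}(H,\psi^*h(1)).$$
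The formula for mapping spaces is the free–forgetful adjunction. Taking $e=1$ in it shows that the unit is invertible. ∎

Pass to opposites. For $\varphi:B\to D$ put $\Gamma\varphi=\mathrm{Map}_D(1,\varphi-)$. Then $\Gamma:\mathrm{SMC}_{B/}\to\mathrm{Lax}(B,\mathcal S)$ has a left adjoint with invertible unit. We denote it by $A\mapsto B[A]$. The functor $B\to B[A]$ is surjective.

## 3. Caps and units

Fix $B$ and a set $\mathcal E$ of caps. Call $\varphi:B\to D$ *nondegenerate* if it makes every cap in $\mathcal E$ nondegenerate. Let $\mathcal N\subset\mathrm{SMC}_{B/}$ be the full subcategory of such functors.

For a cap $\varepsilon:p\otimes q\to1$ and a morphism $u:1\to q\otimes p$, the two *zigzags* are
$$e(u)=(q\otimes\varepsilon)(u\otimes q):q\to q,\qquad e'(u)=(\varepsilon\otimes p)(p\otimes u):p\to p.$$
The interchange law gives, for $f:q\to q$ and $g:p\to p$,
$$(e(u)\otimes p)\,u'\simeq(q\otimes e'(u'))\,u,\qquad f\,e(u)\simeq e((f\otimes p)u),\qquad g\,e'(u)\simeq e'((q\otimes g)u).\tag{2}$$

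**Lemma 3.1.** There is a surjective functor $\lambda:B\to B^\sharp$ such that restriction gives $\mathrm{SMC}_{B^\sharp/}\simeq\mathcal N$.

*Proof.* For each $\varepsilon\in\mathcal E$, freely adjoin two morphisms $u,u':1\to q\otimes p$, and then homotopies $e(u)\simeq\mathrm{id}$ and $e'(u')\simeq\mathrm{id}$. Both steps are pushouts in $\mathrm{SMC}$. Call the result $B^\sharp$.

The space of extensions of $\varphi:B\to D$ to $B^\sharp$ is the space of such data in $D$. If $\varphi(\varepsilon)$ is nondegenerate, then $u\mapsto e(u)$ and $u'\mapsto e'(u')$ are equivalences of mapping spaces, so the data for $\varepsilon$ form a contractible space. Conversely, if the data exist, then $u\simeq u'$ by (2), and $\varphi(\varepsilon)$ is nondegenerate. This proves the universal property.

The functor from $B$ to the full image $B'$ of $\lambda$ is nondegenerate, so it extends to $B^\sharp\to B'$. By uniqueness the composite $B^\sharp\to B'\subset B^\sharp$ is the identity. Hence $\lambda$ is surjective. ∎

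If $\varphi$ is nondegenerate, the coevaluations are units of $\Gamma\varphi$. Functors under $B$ preserve them. So $\Gamma$ restricts to a functor $\mathcal N\to\mathrm{Lax}^u(B,\mathcal S)$. The following is the key step.

**Proposition 3.2.** The functor $\Gamma:\mathcal N\to\mathrm{Lax}^u(B,\mathcal S)$ has a left adjoint $K$ with invertible unit. Each functor $B\to K(A)$ is surjective.

*Proof.* Let $A$ be unital. We have $A(b)\simeq\mathrm{Map}_{B[A]}(1,b)$, so the unit $u$ for a cap $\varepsilon\in\mathcal E$ is a morphism of $B[A]$. Put $e=e(u)$ and $e'=e'(u)$.

The maps $\ell_u$ and $r_u$ are postcomposition with $e\otimes z$ and $z\otimes e'$. In particular $(e\otimes p)u\simeq u\simeq(q\otimes e')u$. By (2),
$$e\,e\simeq e,\qquad e'e'\simeq e'.\tag{3}$$

Let $W$ consist of the morphisms equivalent to some $e\otimes z$ or $z\otimes e'$, for $\varepsilon\in\mathcal E$ and $z\in B$. Using (F4), define
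$$\gamma:B[A]\to K(A):=B[A][W^{-1}].$$
An invertible idempotent is an identity. So (3) shows that $B\to K(A)$ is nondegenerate. It is also surjective.

We next compute $\Gamma K(A)$. Restriction $\gamma^*$ identifies $\mathrm{Fun}(K(A),\mathcal S)$ with the full subcategory of functors on $B[A]$ that invert $W$. Its left adjoint $\gamma_!$ sends $\mathrm{Map}(1,-)$ to $\mathrm{Map}(\gamma1,-)$. By unitality, $\mathrm{Map}_{B[A]}(1,-)$ already inverts $W$. The unit of $\gamma_!\dashv\gamma^*$ is therefore an equivalence on this functor. This says that the algebra map $A\to\Gamma K(A)$ is an equivalence.

Finally, let $\varphi:B\to D$ be nondegenerate. Then $\mathrm{Map}_{B/}(K(A),D)$ is the union of those components of
$$\mathrm{Map}_{B/}(B[A],D)\simeq\mathrm{Map}(A,\Gamma\varphi)$$
on which all $e$ and $e'$ become invertible. By (3) this means that they become identities, that is, each $u$ is sent to the coevaluation. These are exactly the unital maps. ∎

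**Proof of Theorem 3, general statement.** First take $V=\mathcal S$. By Lemmas 2.1 and 3.1, the functor
$$\Gamma^\sharp:\mathcal N\simeq\mathrm{SMC}_{B^\sharp/}\to\mathrm{Lax}(B^\sharp,\mathcal S)$$
has a fully faithful left adjoint, and $\Gamma\simeq\lambda^*\Gamma^\sharp$. In particular every object and morphism of $\mathrm{Lax}(B^\sharp,\mathcal S)$ comes from $\mathcal N$, so $\lambda^*$ lands in $\mathrm{Lax}^u(B,\mathcal S)$.

Since $\lambda$ is surjective, $\lambda^*$ is conservative. Hence $\Gamma$ and $\Gamma^\sharp$ invert the same morphisms of $\mathcal N$.

If a functor $G$ has a fully faithful left adjoint, the essential image of that adjoint consists of the objects $X$ such that $\mathrm{Map}(X,-)$ inverts every morphism that $G$ inverts. So the left adjoints of $\Gamma$ and $\Gamma^\sharp$ have the same essential image. Both $\Gamma$ and $\Gamma^\sharp$ restrict to equivalences on it. Therefore $\lambda^*$ is an equivalence.

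Now let $V$ be small. Give $B\times V^{op}$ the caps $(\varepsilon,\mathrm{id}_1)$. Products are coproducts, so $(B\times V^{op})^\sharp\simeq B^\sharp\times V^{op}$. The case just proved gives
$$\mathrm{Lax}(B^\sharp\times V^{op},\mathcal S)\simeq\mathrm{Lax}^u(B\times V^{op},\mathcal S).$$

By (F2), algebras in $V$ form the full subcategory of algebras that are representable in the $V^{op}$ variable. Representability can be checked after restricting along the surjective functor $\lambda$. For the algebra $(b,v)\mapsto\mathrm{Map}_V(v,A(b))$, the maps of Definition 1.1 are postcomposition with those of $A$. Evaluating on identities shows that the two notions of unit agree. So the equivalence restricts to $\mathrm{Lax}(B^\sharp,V)\simeq\mathrm{Lax}^u(B,V)$.

If $V$ is only locally small, any set of algebras lands in a small full symmetric monoidal subcategory, and the result follows from the small case. ∎

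**Corollary 3.3.** Let $i\mapsto B_i$ be a functor $I\to\mathrm{SMC}$. Suppose given sets of caps in the $B_i$ that are preserved up to equivalence by the transition functors, and suppose each $B_i^\sharp$ is rigid. Then $\Gamma$ is an equivalence over $I$ between:

- the full subcategory of $I\times_{\mathrm{SMC}}\mathrm{Ar}(\mathrm{SMC})$ on the pairs $(i,\varphi:B_i\to D)$ with $\varphi$ surjective and nondegenerate;
- the cartesian fibration classified by $i\mapsto\mathrm{Lax}^u(B_i,\mathcal S)$.

*Proof.* In terms of left fibrations, the functor is $\varphi\mapsto B_i\times_DD_{1/}$. It is surjective by Proposition 3.2.

Let $\varphi$ be surjective and nondegenerate. The counit $K\Gamma\varphi\to D$ is surjective and induces an equivalence on every space $\mathrm{Map}(1,b)$. Its source is rigid, because it receives a surjective functor from $B_i^\sharp$. Since $\mathrm{Map}(a,b)\simeq\mathrm{Map}(1,a^\vee\otimes b)$, the counit is an equivalence.

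Now take a second pair $(i',\varphi':B_{i'}\to D')$. On the fibres of mapping spaces over $f:i\to i'$, our functor induces
$$\mathrm{Map}_{B_i/}(D,D')\to\mathrm{Map}_{\mathrm{Lax}^u}\big(\Gamma\varphi,\Gamma(\varphi'\circ B_f)\big).$$
This is an equivalence by adjunction, since $D\simeq K\Gamma\varphi$. ∎

## 4. The ∞-category of caps

The functor $\mathrm{Tw}$ preserves products. So for $S\in\mathrm{SMC}$, the pairing $\mathrm{Tw}(S)$ is a commutative monoid in $\mathrm{Pair}$. It classifies a commutative algebra $H(x,y)=\mathrm{Map}_S(y,x)$ in $\mathcal P(S^{op}\times S)$. Using Lemma 2.1, define
$$\mathrm{Cap}(S)=(S^{op}\times S)_H.$$
The cap $\varepsilon_x$ is the element $\mathrm{id}_x\in H(x,x)\simeq\mathrm{Map}(j(x,x),1)$. By Lemma 2.1 the mapping space in (1) is
$$\int^{a,b}\mathrm{Map}(b,a)\times\mathrm{Map}(a\otimes x,x')\times\mathrm{Map}(y',b\otimes y),$$
and the co-Yoneda lemma reduces this to the stated formula.

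For $D\in\mathrm{SMC}$, let $\mathrm{Ev}(D)\to D\times D$ be the pullback of $D_{/1}\to D$ along the tensor product. It is a commutative monoid in $\mathrm{Pair}$. A map $\mathrm{Tw}(S)\to\mathrm{Ev}(D)$ of commutative monoids consists of functors $G:S^{op}\to D$ and $F:S\to D$ and an algebra map $H\to\mathrm{Map}_D(G\otimes F,1)$. Since $S^{op}\times S$ is a coproduct, Lemma 2.1 gives
$$\mathrm{Map}(\mathrm{Cap}(S),D)\simeq\mathrm{Map}_{\mathrm{CMon}(\mathrm{Pair})}(\mathrm{Tw}(S),\mathrm{Ev}(D)).\tag{4}$$
The right side is functorial in $S$. This makes $\mathrm{Cap}$ a functor and $j$ a natural transformation, and $\mathrm{Cap}(F)$ sends $\varepsilon_x$ to $\varepsilon_{Fx}$.

**Proposition 4.1.** For rigid $D$, restriction along $j(1,-)$ is an equivalence from the space of nondegenerate functors $\mathrm{Cap}(S)\to D$ to $\mathrm{Map}(S,D)$. Consequently $\mathrm{Cap}(S)^\sharp\simeq S^{rig}$, naturally in $S$.

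*Proof.* Since $D$ is rigid, $\mathrm{Ev}(D)$ is a perfect pairing. Its universal objects are the nondegenerate caps.

The subcategory $\mathrm{Pair}^{perf}$ is closed under finite products. In both $\mathrm{Tw}(S)$ and $\mathrm{Ev}(D)$, finite tensor products of universal objects are universal. So both are commutative monoids in $\mathrm{Pair}^{perf}$.

Under (4), a functor is nondegenerate exactly when the corresponding map preserves universal objects. The first claim now follows from the equivalence $\mathrm{CMon}(\mathrm{Pair}^{perf})\simeq\mathrm{SMC}$ given by (F5).

Every object of $\mathrm{Cap}(S)^\sharp$ is a tensor product of the images of some $j(x,1)$ and $j(1,y)$, which are dualizable. So $\mathrm{Cap}(S)^\sharp$ is rigid, and by the first claim it has the universal property of $S^{rig}$. ∎

**Proof of Theorem 3, last sentence.** Let $\Sigma_O$ be the groupoid of $O$-labelled finite sets. It is the free object of $\mathrm{SMC}$ on $O$. Taking a coproduct of copies of (F6) gives
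$$(\Sigma_O)^{rig}\simeq\mathrm{Bord}_1(O).\tag{5}$$

For $S=\Sigma_O$, the group $\mathrm{Aut}(w)$ acts freely on the integrand of (1). So that mapping space is a set. Its elements consist of injections $x\hookrightarrow x'$ and $y\hookrightarrow y'$ and a bijection between their complements, all preserving labels. Hence the canonical functor $\mathrm{Cap}(\Sigma_O)\to\mathrm{Cob}/O$ identifies its source with the ordinary category of cobordisms without cups or circles. Apply the general statement and Proposition 4.1. ∎

Theorem 3 also gives a result in every categorical dimension.

**Corollary 4.2.** For $S\in\mathrm{SMC}$ and $n\ge1$, $\mathrm{Lax}^u(\mathrm{Cap}(S),\mathrm{Cat}_{(\infty,n-1)})$ is equivalent to the ∞-category of symmetric monoidal $(\infty,n)$-categories equipped with a generating functor from $S$ to their underlying ∞-category.

*Proof.* By Theorem 3 and Proposition 4.1, the former is $\mathrm{Lax}(S^{rig},\mathrm{Cat}_{(\infty,n-1)})$. By the theorem of [HN] quoted in §1.1, this is the ∞-category of surjective functors from $S^{rig}$ to symmetric monoidal $(\infty,n)$-categories. These correspond to generating functors out of $S$. ∎

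## 5. Traces

Let $\mathcal U\to\mathrm{SMC}$ be the cartesian fibration classified by $S\mapsto\mathrm{Lax}^u(\mathrm{Cap}(S),\mathcal S)$. Corollary 3.3 identifies $\mathcal U$ with the ∞-category of pairs $(S,\varphi:\mathrm{Cap}(S)\to D)$ with $\varphi$ surjective and nondegenerate.

Restricting $\varphi$ to $S$ gives a functor to $\mathrm{Gen}$. It is surjective by Proposition 4.1. On mapping spaces it is
$$\mathrm{Map}(S,S')\times_{\mathrm{Map}(\mathrm{Cap}(S),D')}\mathrm{Map}(D,D')\to\mathrm{Map}(S,S')\times_{\mathrm{Map}(S,D')}\mathrm{Map}(D,D').$$
Only nondegenerate functors $\mathrm{Cap}(S)\to D'$ occur on the left, so this is an equivalence by the same proposition. We obtain
$$\mathcal U\simeq\mathrm{Gen}\quad\text{over }\mathrm{SMC}.\tag{6}$$

**Lemma 5.1.** An algebra $A$ over $\mathrm{Cap}(T)$ is a trace if and only if it is unital and the functor $F:T\to D$ attached to it by (6) is fully faithful. In that case $\theta(\mathrm{id}_x)$ is the unit for $\varepsilon_x$, for every $\theta$ as in Definition 1.2.

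*Proof.* Let $\theta:\mathrm{Map}_T\to j^*A$ be any algebra map, and put $u=\theta(\mathrm{id}_x)$. Both $\ell_u(u)$ and $r_u(u)$ contract the first input of $u\boxtimes u\simeq\theta(\mathrm{id}_{x\otimes x})$ with its second output. Exchanging the two outputs gives
$$\ell_u(u)\simeq r_u(u)\simeq\mathrm{tr}^x(\theta\sigma_{x,x}).\tag{7}$$

*Suppose that $A$ is a trace.* Identify $j^*A$ with $\mathrm{Map}_T$ by $\theta$, so that $u=\mathrm{id}_x$. For $z=j(a,b)$, the map $\ell_u$ is an endomorphism of $\mathrm{Map}_T(a,x\otimes b)$ that is natural in $a$. By the Yoneda lemma it is determined by its value on $\mathrm{id}_{x\otimes b}$. By associativity and naturality of $\boxtimes$, followed by (7) and yanking, this value is
$$\ell_u(\mathrm{id}_x\boxtimes\mathrm{id}_b)\simeq\ell_u(\mathrm{id}_x)\boxtimes\mathrm{id}_b\simeq\mathrm{id}_{x\otimes b}.$$
So $\ell_u$ is homotopic to the identity.

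Likewise $r_u$ is an endomorphism of $\mathrm{Map}_T(a\otimes x,b)$ that is natural in $b$. It sends $\mathrm{id}_{a\otimes x}$ to $\mathrm{id}_a\boxtimes r_u(u)\simeq\mathrm{id}_{a\otimes x}$. Hence $u$ is a unit, and $A$ is unital.

Under (6), $u$ is the coevaluation of $Fx$. The composite
$$\mathrm{Map}_T(x,y)\xrightarrow{F}\mathrm{Map}_D(Fx,Fy)\simeq\mathrm{Map}_D(1,(Fx)^\vee\otimes Fy)\simeq A(x,y)$$
is natural in $y$ and sends $\mathrm{id}_x$ to $u$. By the Yoneda lemma it is homotopic to the equivalence $\theta$. Thus $F$ is fully faithful.

*Conversely, suppose that $A$ is unital and $F$ is fully faithful.* Let $\varphi_D:\mathrm{Cap}(D)\to D$ be the nondegenerate extension of $\mathrm{id}_D$. By Proposition 4.1, $A\simeq\Gamma(\varphi_D\circ\mathrm{Cap}(F))$.

By (F5), the map $\mathrm{Tw}(D)\to\mathrm{Ev}(D)$ corresponding to $\varphi_D$ is an equivalence. It therefore consists of a symmetric monoidal equivalence $(-)^\vee:D^{op}\to D$ and an equivalence of algebras
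$$\kappa:\mathrm{Map}(b,a)\simeq\mathrm{Map}(a^\vee\otimes b,1),\qquad\kappa(\mathrm{id}_a)=\mathrm{ev}_a.$$
These give equivalences of algebras over $D^{op}\times D$:
$$\mathrm{Map}(a,b)\simeq\mathrm{Map}(b^\vee,a^\vee)\overset{\kappa}{\simeq}\mathrm{Map}(a^{\vee\vee}\otimes b^\vee,1)\simeq\mathrm{Map}((a^\vee\otimes b)^\vee,1^\vee)\simeq\mathrm{Map}(1,a^\vee\otimes b).$$

We check that the composite sends $\mathrm{id}_a$ to the coevaluation $c$. Its image in the third term is $\mathrm{ev}_{a^\vee}$. Naturality and multiplicativity of $\kappa$ say that, in the homotopy category, $(-)^\vee$ is transposition and $\mathrm{ev}_{a\otimes b}$ is $\mathrm{ev}_a\otimes\mathrm{ev}_b$ up to symmetry. So $c^\vee:a^{\vee\vee}\otimes a^\vee\to1$ is obtained by inserting $c$ and applying $\mathrm{ev}_{a^\vee}\otimes\mathrm{ev}_a$. By the zigzag identity for $a$, this is $\mathrm{ev}_{a^\vee}$, as required.

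Precomposing with the fully faithful functor $F$ gives an equivalence of algebras $\theta:\mathrm{Map}_T\simeq j^*A$ that sends identities to units. By (7) it satisfies yanking. ∎

### Proof of Theorem 1

**(a)** By Lemma 5.1, $\mathrm{Tr}$ is the full subcategory of $\mathcal U$ that corresponds to $\mathrm{Emb}$ under (6).

For later use, duality gives, for every $(T\to D)\in\mathrm{Emb}$,
$$\mathrm{Map}_D(x^\vee\otimes y,\,x'^\vee\otimes y')\xrightarrow{\ \simeq\ }\mathrm{Map}_D(x'\otimes x^\vee\otimes y,\,y')\xleftarrow{\ \simeq\ }\mathrm{Map}_T(x'\otimes y,\,x\otimes y').\tag{8}$$
Each map tensors with an object and then composes with one of the coherent caps. So (8) is natural both in $(x,y,x',y')\in(T^\simeq)^4$ and in the object of $\mathrm{Emb}$.

**(b)** Send a rigid $D'$ to $\mathrm{id}_{D'}\in\mathrm{Emb}$. Maps from $T\to D$ to $\mathrm{id}_{D'}$ in the arrow category form the space $\mathrm{Map}(D,D')$. Both claims follow.

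**(c)** Let $S'$ be the full image of $S$ in $S^{rig}$. By orthogonality, the space of maps from $S'\to S^{rig}$ to $(T\to D)\in\mathrm{Emb}$ is
$$\mathrm{Map}(S,T)\times_{\mathrm{Map}(S,D)}\mathrm{Map}(S^{rig},D)\simeq\mathrm{Map}(S,T).$$
This gives the left adjoint. The forgetful functor is conservative by (8).

Let $(T_m\to D_m)_m$ be a simplicial object of $\mathrm{Emb}$ such that $T_\bullet$ is split in $\mathrm{SMC}$. Let $T\to D$ be its colimit in $\mathrm{Ar}(\mathrm{SMC})$. By the Barr–Beck theorem [HA, 4.7.3.5], it suffices to show that $T\to D$ lies in $\mathrm{Emb}$. By (F1) we may compute the colimit in $\mathrm{Cat}_\infty$.

The functor from simplicial spaces to $\mathrm{Cat}_\infty$ that is left adjoint to the nerve preserves colimits. It sends a Segal space $N$ to an ∞-category whose objects come from $N_0$ and whose mapping spaces are the fibres of $N_1\to N_0\times N_0$ [Rez].

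Let $N^m$ be the Segal space presenting $D_m$ that is obtained by pulling its nerve back along the surjection
$$N_0^m=T_m^\simeq\times T_m^\simeq\to D_m^\simeq,\qquad(x,y)\mapsto x^\vee\otimes y.$$
By (8), the map $N^m_1\to N^m_0\times N^m_0$ is, naturally in $m$, the value at $T_m$ of a functor defined on all of $\mathrm{SMC}$. The same therefore holds for the Segal limit diagrams of $N^m$, and for the pullback square that restricts $N_1^m$ to $x=x'=1$. These diagrams are limit diagrams at every object of $\mathrm{SMC}$.

Every functor preserves split colimits, so these diagrams remain limit diagrams after taking the colimit over $m$. Hence $N=\mathrm{colim}_mN^m$ is a Segal space presenting $D$, and the restriction of $N_1$ to $x=x'=1$ is
$$\mathrm{colim}_m\,\mathrm{Fun}([1],T_m)^\simeq\simeq\mathrm{Fun}([1],T)^\simeq.$$
Thus $T\to D$ is fully faithful. Moreover $N^0_0\to N_0$ is surjective on components, so $D_0\to D$ is surjective. Therefore $D$ is rigid and $T\to D$ is generating.

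**(d)** We use the classical structure theorem [JSV], as corrected in [HK]. Compact categories have canonical traces, which strong functors preserve. Every ordinary traced category $T$ has a traced, fully faithful, generating functor $T\to\mathrm{Int}_1(T)$. For compact $D'$, restriction identifies the groupoid of strong functors $\mathrm{Int}_1(T)\to D'$ with that of traced strong functors $T\to D'$.

If $(T\to D)\in\mathrm{Emb}$ and $T$ is ordinary, then $D$ is ordinary by (8). Restricting the canonical trace of $D$ defines a functor from such embeddings to classical traced categories. It is surjective by the classical theorem.

The induced functor $\mathrm{Int}_1(T)\to D$ is surjective, and it is fully faithful by (8). So a map of embeddings from $T\to D$ to $T'\to D'$ is the same as a strong functor $T\to T'$ whose composite to $D'$ is traced. As $T'\to D'$ is faithful, these are the traced functors $T\to T'$. ∎

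### Proof of Theorem 2

**(a)** By Theorem 3 and Proposition 4.1, restriction along the natural functor $\mathrm{Cap}(S)\to S^{rig}$ gives the first equivalence, naturally in $S$.

By Theorem 1(a), the total ∞-category of the $\mathrm{Tr}_S$ consists of the diagrams $S\to T\to D$ in which the first functor is surjective and the second lies in $\mathrm{Emb}$. By the factorization system in (F1), composition identifies this ∞-category with $\mathrm{Gen}$. Now apply (6).

**(b)** Take $S=\Sigma_O$ and use (5).

**(c)** A surjective traced functor $T\to T'$ is a commutative square from $T\to\mathrm{Int}(T)$ to an object $T'\to D'$ of $\mathrm{Emb}$, with $T\to T'$ surjective. The functor $\mathrm{Int}(T)\to D'$ is then surjective.

Conversely, given a surjective functor $\mathrm{Int}(T)\to D'$, the composite $T\to D'$ is generating. Its essentially unique factorization supplies $T'$. So forgetting $T'$ identifies surjective traced functors out of $T$ with surjective functors out of $\mathrm{Int}(T)$, compatibly as $T$ varies. Apply Corollary 3.3 to $\mathrm{Int}:\mathrm{Tr}\to\mathrm{SMC}$, with no caps.

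**(d)** The functor $T\mapsto(T^\simeq\to T)$ into the total ∞-category of the $\mathrm{Tr}_S$ is fully faithful, because $\mathrm{Map}(M,T^\simeq)\simeq\mathrm{Map}(M,T)$ for every symmetric monoidal ∞-groupoid $M$. Its image consists of the surjections $M\to T$ from such $M$ for which $M\to T^\simeq$ is fully faithful. Since $A(x^\vee\otimes y)\simeq\mathrm{Map}_T(x,y)$, with composition given by contraction, this is the completeness condition. ∎

## 6. Proof of Theorem 4

**(a)** Put $T=\Sigma\times\mathbf BR$. By (F1) and (F6), $T^{rig}\simeq\mathrm{Bord}_1\times\mathbf BR$.

The diffeomorphism group of an interval relative to its boundary is contractible, and $\mathrm{Diff}^+(S^1)\simeq SO(2)$. So $L=\mathrm{End}_{\mathrm{Bord}_1}(\emptyset)$ is the free $E_\infty$-monoid on $BSO(2)\simeq\mathbb{CP}^\infty$. The initial $T^{rig}$-algebra $A_0=\mathrm{Map}(1,-)$ satisfies
$$A_0(x^\vee\otimes y)\simeq\mathrm{Bij}(x,y)\times L\times R,$$
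and this is a free $(L\times R)$-module.

By Lemma 5.1 and Theorem 2(a), traces on $T$ form the full subcategory of $T^{rig}$-algebras $A$ for which every composite
$$\mathrm{Bij}(x,y)\times R\to A_0(x^\vee\otimes y)\to A(x^\vee\otimes y)\tag{9}$$
is an equivalence.

Let $i:\mathbf B(L\times R)\to T^{rig}$ be the inclusion of the full subcategory on the unit. Algebras over its source are $E_\infty$-monoids $Q$ under $L\times R$. Left Kan extension $i_!$ is fully faithful and symmetric monoidal for Day convolution. So it induces a fully faithful left adjoint to $i^*$ on algebras, and
$$(i_!Q)(x^\vee\otimes y)\simeq A_0(x^\vee\otimes y)\otimes_{L\times R}Q\simeq\mathrm{Bij}(x,y)\times Q.$$

Thus $i_!Q$ is a trace exactly when $R\to Q$ is an equivalence. Conversely, if $A$ is a trace, then $R\to A(1)$ is an equivalence, and (9) shows that the counit $i_!i^*A\to A$ is an equivalence. The traces therefore form the space
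$$\mathrm{Map}_{\mathrm{CMon}_{R/}}(L\times R,R)\simeq\mathrm{Map}_{\mathrm{CMon}}(L,R)\simeq\mathrm{Map}(\mathbb{CP}^\infty,R).$$

For example, take $R=K(\mathbb Z,2n)$ with $n\ge1$. The components of the space of traces are indexed by $H^{2n}(\mathbb{CP}^\infty;\mathbb Z)\cong\mathbb Z$. Truncating the mapping spaces of $T$ below degree $2n$ gives $\Sigma$, which has exactly one trace. So no fixed finite truncation detects all traces.

**(b)** Give $T$ the trace corresponding to a map $d:\mathbb{CP}^\infty\to R$. The surjection $\Sigma\to T$ determines a $\mathrm{Bord}_1$-algebra $A$ with $A(\emptyset)\simeq R$. The canonical $E_\infty$-map $L\to A(\emptyset)$ is the one extending $d$. If $A$ were restricted from $\mathrm{Cob}$, this map would factor through the discrete monoid $\pi_0L=\mathbb N$.

Take $R=\Sigma$, and let $d$ be constant at a one-element set. Then $A$ takes values in ordinary groupoids. A symmetric monoidal functor $\mathbb N\to\Sigma$ sending $1$ to a one-element set would make the transposition of a two-element set equal to the identity. So no such factorization exists.

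**(c)** By Lemma 2.1, the restriction of $\Gamma$ to surjective functors has a left adjoint with invertible unit. It is therefore an equivalence exactly when it is conservative.

Suppose the zigzag condition holds. Then $\mathrm{Map}_D(\varphi a,\varphi b)$ is a retract of $(\Gamma\varphi)(b\otimes c)$, naturally in $\varphi$, by the maps
$$f\mapsto(f\otimes c)\eta,\qquad g\mapsto(b\otimes\varepsilon)(g\otimes a).$$
So a morphism inverted by $\Gamma$ is fully faithful. It is also surjective, hence an equivalence.

Conversely, suppose that $\Gamma$ is conservative, and fix $a\in C$. Let $\bar C$ be the homotopy category of $C$. Define an ordinary symmetric monoidal category $D$ with the same objects and with
$$D(x,y)=\coprod_{n\ge0}\bar C(x,a^{\otimes n}\otimes y)/\mathfrak S_n,$$
where $\mathfrak S_n$ permutes the copies of $a$. Composition and tensor product are those of $\bar C$, with the copies of $a$ collected on the left. The quotient makes the interchange law hold. The degree $n$ is additive, and the part of degree zero is $\bar C$.

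Let $D'\subset D$ consist of the morphisms $g\circ(s\otimes\mathrm{id}_x)$ with $s\in D(1,c)$ and $g\in\bar C(c\otimes x,y)$ for some $c$. These are closed under composition and tensor product: in each case one tensors the morphisms $s$ and combines the morphisms $g$ in $\bar C$. They include $\bar C$ and every morphism out of $1$.

So $D'\to D$ is a morphism between surjective functors out of $C$ that $\Gamma$ inverts. By conservativity, $D'=D$.

Regard $\mathrm{id}_a$ as an element of degree one in $D(a,1)$. It must have the form $\varepsilon\circ(\eta\otimes\mathrm{id}_a)$, where $\varepsilon\in\bar C(c\otimes a,1)$ and $\eta\in D(1,c)$ has degree one. Thus $\eta\in\bar C(1,a\otimes c)$, and the equation reads $(a\otimes\varepsilon)(\eta\otimes a)=\mathrm{id}_a$ in $\bar C$. ∎
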